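\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[pdfencoding=auto]{hyperref}
\numberwithin{equation}{section}

\title[Comparison and Compactness for Noncommutative Spaces]{Bishop--Gromov Comparison and Gromov Compactness for Noncommutative Spaces with Lower Ricci Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\def\C{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\GE}{\mathrm{GE}}
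\newcommand{\CGE}{\mathrm{CGE}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\begin{abstract}
We study symmetric quantum Markov semigroups on tracial von Neumann algebras that satisfy $\CGE(K,N)$, the curvature-dimension condition attached to the noncommutative transport metric. We show that either the essential spectrum of the generator meets $[0,NK_-/4]$ or the spectrum is discrete. In the second case, which includes all ergodic semigroups with $K>0$, the eigenvalue counting function obeys a Bishop--Gromov inequality with the sharp exponent $N/2$, and the heat kernel is $O(t^{-N/2})$ in the completely positive order. The von Neumann algebra is then hyperfinite, and its Lipschitz elements generate a nuclear $C^\ast$-algebra. Finally, we prove a noncommutative version of Gromov's compactness theorem: spaces of bounded size that satisfy $\CGE(K,N)$ form a compact class in the quantum Gromov--Hausdorff distance, and the eigenvalues and the curvature bound pass to the limit.
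\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A lower bound on the Ricci curvature and an upper bound on the dimension control a Riemannian manifold at every scale. Volumes of balls obey the Bishop--Gromov inequality, the heat kernel and the eigenvalues obey the estimates of Li and Yau \cite{LY86}, and manifolds of bounded diameter form a precompact family \cite{Gro99}, along which the eigenvalues converge \cite{CC00}. The synthetic curvature bounds of Lott--Villani \cite{LV09} and Sturm \cite{Stu06} owe much of their success to the fact that they retain such consequences and are stable under limits (see also \cite{EKS15,GMS15}).

Following work on Markov chains \cite{EM12} and matrix algebras \cite{CM17}, Wirth \cite{Wir18} constructed a transport metric for symmetric quantum Markov semigroups on tracial von Neumann algebras. He showed that a gradient estimate $\GE(K,\infty)$ makes the entropy $K$-convex along geodesics, and he proposed this as the basis of a theory of Ricci curvature in noncommutative geometry. Wirth and Zhang introduced a version that is stable under matrix amplification \cite{WZ21} and then, for matrix algebras, a version $\CGE(K,N)$ with a dimension parameter \cite{WZ23}. From the latter they derived functional inequalities, a diameter bound and the concavity of the entropy power.

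These results leave open what such a bound says about the underlying space. For $N=\infty$ it says little, since every tracial von Neumann algebra carries a positively curved semigroup, the depolarizing one \cite{WZ21}. For finite $N$ it was not known, to our knowledge, whether even positive curvature forces a discrete spectrum or a bounded heat kernel. Such properties have instead been assumed, for example in the construction of quantum metric spaces in \cite{JM10} and in the logarithmic Sobolev inequalities of \cite{BGJ22}. The classical proofs use balls and the chain rule for the Laplacian, and neither is available here.

In this article we show that the basic theorems of comparison geometry nevertheless hold. Let $P_t=e^{-t\L}$ satisfy $\CGE(K,N)$ on $(\M,\tau)$ with $N<\infty$, and write $K_-=\max\{-K,0\}$. We prove that the spectrum of $\L$ is discrete as soon as its essential spectrum lies above $NK_-/4$. This is automatic if $K>0$ and the semigroup is ergodic, or if $K=0$ and there is a spectral gap. In the discrete case the number $\nu(\lambda)$ of eigenvalues in $[0,\lambda]$ and the norm $h(t)$ of the heat kernel satisfy
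\begin{align*}
\nu(\mu)&\leq C\left(\frac\mu\lambda\right)^{N/2}\nu(\lambda)&&\text{for }\mu\geq\lambda> CK_-,\\
h(s)&\leq C\left(\frac ts\right)^{N/2}h(t)<\infty&&\text{for }0<s\leq t\leq 1/K_-,
\end{align*}
with a constant $C$ that depends only on $N$. Moreover, $\M$ is hyperfinite. Finally, spaces of bounded size form a compact class for Rieffel's quantum Gromov--Hausdorff distance. For $K\geq0$ the only restriction on the size is a lower bound on the spectral gap.

The results apply to closed manifolds and their isospectral deformations, to noncommutative tori and to fuzzy spheres. For ergodic actions of compact Lie groups, hyperfiniteness is a theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{HLS81}, and the metric theory is due to Rieffel \cite{Rie98,Rie04} and Li \cite{Li06}. Here curvature takes the place of the symmetry. That slow spectral growth implies hyperfiniteness was discovered by Connes \cite{Con89}, and for Dirichlet forms by Cipriani and Sauvageot \cite{CS17}. Our contribution is to derive the spectral growth from curvature. The two displayed estimates appear to be new also for commutative jump processes. For graphs with nonnegative Bakry--\'Emery curvature, a different condition, polynomial growth and volume doubling were recently obtained under a bound on the degree \cite{BPS26,GHH26}.

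Our method uses the entropy in place of the logarithm of the volume. The gradient estimate limits the entropy that $P_tx$ can lose between the times $t$ and $2t$. The key observation is that essentially the same limit applies to every positive element \emph{below} $P_tx$. Applied to spectral cut-offs of $P_tx$, this leads to the heat kernel bound. Applied to a matrix built from eigenvectors, it leads to the Bishop--Gromov inequality.

The article is organized as follows. In Section \ref{sec:GE} we recall the gradient estimate and give examples. Section \ref{sec:entropy} contains the entropy estimates. In Section \ref{sec:heat} we prove the spectral dichotomy and the heat kernel bound (Theorem \ref{thm:heat}), and in Section \ref{sec:BG} the Bishop--Gromov inequality (Theorem \ref{thm:BG}). Section \ref{sec:amen} treats hyperfiniteness and nuclearity (Theorem \ref{thm:nuclear}) and the quantum metric structure. The compactness theorem (Theorem \ref{thm:compact}) is proved in Section \ref{sec:compact}.

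\section{Quantum Dirichlet forms and the gradient estimate}\label{sec:GE}

In this section we fix the setting, which is that of \cite{Wir18}, and state the curvature-dimension condition.

Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Let $\E$ be a quantum Dirichlet form on $L^2(\M,\tau)$ with generator $\L\geq0$, so that the maps $P_t=e^{-t\L}$ are unital, completely positive and $\tau$-symmetric on $\M$. We say that $\E$ has \emph{spectral gap} $\gamma>0$ if $\gamma\norm{a-\tau(a)}_2^2\leq\E(a)$ for all $a$. Inner products are linear in the second variable, and $\norm\cdot$ is the operator norm.

By \cite{CS03}, the space $\C=D(\E)\cap\M$ is a $\ast$-algebra and $\E(a)=\norm{\partial a}_\H^2$ for a derivation $\partial$ with values in a Hilbert $\C$-bimodule $\H$. The bimodule carries an anti-linear isometric involution $J$ with $J(x\xi y)=y^\ast(J\xi)x^\ast$ and $J\partial a=\partial(a^\ast)$. As in \cite{Wir18} we assume that $\tau$ is \emph{energy dominant}. This means that the functionals $x\mapsto\langle\partial a,x\partial a\rangle_\H$, $a\in\C$, are normal, or equivalently that the left and right actions $L$ and $R$ extend normally to $\M$ \cite[Section 2]{Wir18}.

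A \emph{density} is an element $\rho\in\M_+$ of trace one; we shall not need unbounded ones. Let $\theta(s,t)=\int_0^1s^\alpha t^{1-\alpha}\,d\alpha$ be the logarithmic mean, and put
\begin{align*}
\norm\xi_\rho^2=\langle\xi,\theta(L(\rho),R(\rho))\xi\rangle_\H,\qquad \norm a_\theta=\sup_{\rho\text{ density}}\norm{\partial a}_\rho .
\end{align*}
The choice $\rho=1$ gives $\E(a)\leq\norm a_\theta^2$. By \cite[Section 3]{Wir18}, the elements of $\C$ with $\norm a_\theta<\infty$ form a $\ast$-algebra $\A_\theta$, the \emph{Lipschitz algebra}, and
\begin{align}\label{eq:leibniz}
\norm{a^\ast}_\theta=\norm a_\theta,\qquad\norm{ab}_\theta\leq2(\norm a\norm b_\theta+\norm a_\theta\norm b).
\end{align}

Let $\Ent(x)=\tau(x\log x)$ for $x\in\M_+$. If $\rho\in\C$ is positive and invertible, the chain rule for $\partial$ and the inequality $(s-t)(\log s-\log t)\geq4(\sqrt s-\sqrt t)^2$ show that the Fisher information satisfies
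\begin{align}\label{eq:fisher}
\I(\rho)=\E(\log\rho,\rho)=\norm{\partial\log\rho}_\rho^2\geq4\E(\rho^{1/2}).
\end{align}
It is convex, and $\Ent(P_s\rho)-\Ent(P_t\rho)=\int_s^t\I(P_u\rho)\,du$ \cite[Section 5]{Wir18}.

We equip $M_n(\M)=\M\otimes M_n(\IC)$ with the trace $\tr=\tau\otimes\Tr$, where $\Tr$ is not normalized. The amplified objects $P_t\otimes\id$, $\E((x_{ij}))=\sum_{i,j}\E(x_{ij})$, $\Ent(x)=\tr(x\log x)$ and so on keep their names.

\begin{definition}[{$\CGE(K,N)$, \cite{WZ23}}]
Let $K\in\IR$ and $0<N<\infty$. The form $\E$ satisfies $\GE(K,N)$ if
\begin{align}\label{eq:GE}
\norm{\partial P_ta}_\rho^2+\frac{1-e^{-2Kt}}{KN}\abs{\E(a,P_t\rho)}^2\leq e^{-2Kt}\norm{\partial a}_{P_t\rho}^2
\end{align}
for all $t>0$, all $a\in D(\E)$ and all densities $\rho$. For $K=0$ the fraction is read as $2t/N$. The form satisfies $\CGE(K,N)$ if the same holds on $M_n(\M)$ for every $n\in\IN$.
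\end{definition}

For diffusions this is a weak form of the Bakry--Ledoux gradient estimate (see \cite{BL06,EKS15}). Dropping the first term in \eqref{eq:GE} gives
\begin{align}\label{eq:dim}
\abs{\E(a,P_t\rho)}^2\leq\frac{KN}{e^{2Kt}-1}\norm{\partial a}_{P_t\rho}^2\leq\left(\frac N{2t}+NK_-\right)\norm{\partial a}_{P_t\rho}^2.
\end{align}

\begin{remark}\label{rem:gap}
For $\rho=1$ the estimate \eqref{eq:GE} gives $\E(P_ta)\leq e^{-2Kt}\E(a)$. If $K>0$, the spectrum of $\L$ therefore lies in $\{0\}\cup[K,\infty)$. If in addition $\E$ is ergodic, that is, $\ker\L=\IC1$, then $\E$ has spectral gap $K$.
\end{remark}

\begin{example}[Manifolds with coefficients]\label{ex:manifold}
Let $X$ be a closed Riemannian manifold with normalized volume, $\mathrm{Ric}\geq K$ and $\dim X\leq N$. Let $\B$ be a von Neumann algebra with a normal faithful tracial state. Then $P_t=e^{t\Delta}\otimes\id$ on $L^\infty(X)\bar\otimes\B$ satisfies $\CGE(K,N)$. For $N=\infty$ this goes back to \cite{LJL20}.

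Since $\B$ is arbitrary, it suffices to check $\GE(K,N)$, and we may take $\rho$ invertible. For $0<s<t$ let $b=P_{t-s}a$, and let $\Theta$ be the smooth $B(L^2(\B))$-valued function $\theta(L(P_s\rho),R(P_s\rho))$ on $X$. The logarithmic mean is operator concave, so $(\partial_s-\Delta)\Theta\geq0$. Put $F(s)=\int_X\langle\nabla b,\Theta\nabla b\rangle$. Integration by parts and Bochner's formula give
\begin{align*}
F'(s)\geq2\int_X\left(\langle\nabla^2b,\Theta\nabla^2b\rangle+\langle\mathrm{Ric}\nabla b,\Theta\nabla b\rangle\right)\geq\frac2N\int_X\langle\Delta b,\Theta\Delta b\rangle+2KF(s).
\end{align*}
As $\Theta1=P_s\rho$, the last integral is at least $\abs{\E(a,P_t\rho)}^2$ by the Cauchy--Schwarz inequality. Integrating in $s$ yields \eqref{eq:GE}.
\end{example}

\begin{example}[Group actions and deformations]\label{ex:actions}
The condition $\CGE(K,N)$ passes to $(P_t)$-invariant von Neumann subalgebras, because their differential calculus is obtained by restriction. If a compact Lie group $G$ acts isometrically on $X$ and trace-preservingly on $\B$, it thus holds on $(L^\infty(X)\bar\otimes\B)^G$. For $X=G$ with a bi-invariant metric this algebra is $\B$ itself. One obtains the noncommutative $2$-tori with $K=0$, $N=2$, and the fuzzy spheres $M_n(\IC)$ with $N=3$ and a constant $K>0$ independent of $n$. If $G$ is a torus and $\B$ a noncommutative torus, one obtains the isospectral deformations of $X$ of Connes and Landi \cite{CL01}.
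\end{example}

\section{Entropy dissipation and entropic volume}\label{sec:entropy}

In this section we introduce the quantity that replaces the volume of balls, and we prove the entropy estimates on which everything else rests. Until the end of Section \ref{sec:amen} we assume that $\E$ satisfies $\CGE(K,N)$.

For $x\in M_n(\M)_+$ let $x_\rf=(\tau\otimes\id)(x)\in M_n(\IC)$. Note that $(P_tx)_\rf=x_\rf$. We put
\begin{align*}
H(x)=\Ent(x)-\Tr(x_\rf\log x_\rf).
\end{align*}
This is the relative entropy of $x$ with respect to $1\otimes x_\rf$. Hence $H$ is nonnegative, positively homogeneous and subadditive, and it vanishes on $1\otimes M_n(\IC)_+$ (see \cite{OP93} for the standard properties of the relative entropy). Both $\Ent$ and $H$ decrease along the semigroup.

Operator monotonicity of the logarithm and convexity of $\Ent$ give
\begin{align}\label{eq:sum}
\Ent(x)+\Ent(y)\leq\Ent(x+y)\leq\Ent(x)+\Ent(y)+\tr(x+y)
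\end{align}
for $x,y\geq0$. We apply the left inequality in $M_n(\M)$ and the right one in $M_n(\IC)$ to obtain
\begin{align}\label{eq:monotone}
0\leq x\leq z\quad\Longrightarrow\quad H(x)\leq H(z)+\tr z .
\end{align}

The next lemma is an entropic form of the Li--Yau inequality. For matrix algebras, the underlying bound on the Fisher information is due to Wirth and Zhang \cite{WZ23}.

\begin{lemma}\label{lem:LY}
If $x\in M_n(\M)_+$ and $0<s\leq t$, then
\begin{align*}
\Ent(P_sx)-\Ent(P_tx)&\leq\left(\frac N2\log\frac ts+NK_-(t-s)\right)\tr x,\\
\E((P_tx)^{1/2})&\leq\left(\frac N{8t}+\frac{NK_-}4\right)\tr x.
\end{align*}
\end{lemma}
\begin{proof}
By homogeneity, norm continuity of $\Ent$ and lower semicontinuity of $\E$ we may assume that $x$ is an invertible density. Take $a=\log P_tx$ in \eqref{eq:dim}. By \eqref{eq:fisher} this gives $\I(P_tx)\leq N/(2t)+NK_-$. The first claim follows by integration, and the second from \eqref{eq:fisher}.
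\end{proof}

For $s=0$ the first estimate is void, and indeed a general $x$ can lose an arbitrary amount of entropy in a short time. The following lemma shows that this cannot happen to an element dominated by $P_tx$. We write $\kappa(t)=N+NK_-t+1$.

\begin{lemma}[Dominated elements]\label{lem:dominated}
If $x\in M_n(\M)_+$ and $0\leq y\leq P_tx$, then
\begin{align*}
\Ent(y)-\Ent(P_ty)\leq\kappa(t)\tr x.
\end{align*}
\end{lemma}
\begin{proof}
Let $z=P_tx-y$. By \eqref{eq:sum} and Lemma \ref{lem:LY},
\begin{align*}
\Ent(y)+\Ent(z)\leq\Ent(P_tx)&\leq\Ent(P_{2t}x)+(\kappa(t)-1)\tr x\\
&\leq\Ent(P_ty)+\Ent(P_tz)+\kappa(t)\tr x.
\end{align*}
It remains to use $\Ent(P_tz)\leq\Ent(z)$.
\end{proof}

\begin{definition}[Entropic volume]
For $t>0$ let $V(t)\in[0,\infty]$ be the supremum of $H(P_t\rho)$ over all $n\in\IN$ and all densities $\rho\in M_n(\M)$.
\end{definition}

On a closed manifold, $e^{-V(t)}$ plays the role of the smallest normalized volume of a ball of radius $\sqrt t$. The function $V$ is decreasing, and Lemma \ref{lem:LY} gives
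\begin{align}\label{eq:V}
V(s)\leq V(t)+\frac N2\log\frac ts+NK_-t\qquad(0<s\leq t).
\end{align}
In particular, $V$ is either finite everywhere or nowhere.

\begin{proposition}\label{prop:finite}
If $\inf\sigma_{\mathrm{ess}}(\L)>NK_-/4$, then $V$ is finite. If $K\geq0$ and $\E$ has spectral gap $\gamma$, then $V(N/(2\gamma))\leq2N+8$.
\end{proposition}
\begin{proof}
Choose $\lambda>NK_-/4$ such that the spectral subspace of $[0,\lambda)$ has a finite orthonormal basis $e_1,\dots,e_m$. Choose $T>0$ such that $\alpha=\lambda^{-1}(N/(8T)+NK_-/4)<1$.

Let $x\in M_n(\M)_+$ and $w=(P_Tx)^{1/2}$. The orthogonal projection of $w$ onto the amplified spectral subspace has the form $\sum_ke_k\otimes c_k$ with $\sum_k\Tr(c_kc_k^\ast)\leq\tr x$. By Lemma \ref{lem:LY}, its squared $L^2$-distance from $w$ is at most $\alpha\tr x$. Fix $\alpha'\in(\alpha,1)$ and choose $f_k\in\M$ so close to $e_k$ in $L^2$ that $\chi=\sum_kf_k\otimes c_k$ satisfies $\norm{w-\chi}_2^2\leq\alpha'\tr x$. This choice can be made independently of $n$ and $x$. Fix $\delta>0$ with $q=(1+\delta)\alpha'<1$. Then
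\begin{align*}
P_Tx\leq(1+\delta^{-1})\chi\chi^\ast+(1+\delta)(w-\chi)(w-\chi)^\ast\leq1\otimes\eta+r,
\end{align*}
where $r=(1+\delta)(w-\chi)(w-\chi)^\ast$, $\eta=c\sum_kc_kc_k^\ast$ and $c=(1+\delta^{-1})m\max_k\norm{f_k}^2$. We have $\Tr\eta\leq c\tr x$ and $\tr r\leq q\tr x$. Moreover, $\norm r\leq c'\norm x$ with a constant $c'$ that may depend on $n$ but not on $x$.

Apply $P_T$ once more. Lemma \ref{lem:LY}, \eqref{eq:monotone} and the subadditivity of $H$ give
\begin{align*}
H(P_Tx)\leq H(P_{2T}x)+\kappa(T)\tr x\leq H(P_Tr)+(\kappa(T)+c+1)\tr x.
\end{align*}
We iterate the construction $x\mapsto r$ to obtain elements $r_j$ with $\tr r_j\leq q^j\tr x$ and $\norm{r_j}\leq(c')^j\norm x$. They satisfy
\begin{align*}
H(P_Tr_j)\leq H(r_j)\leq(\tr r_j)\log\frac{n\norm{r_j}}{\tr r_j},
\end{align*}
and the right side tends to $0$. Hence $V(T)\leq(\kappa(T)+c+1)/(1-q)$.

For the second claim take $\lambda=\gamma$, $T=N/(2\gamma)$ and $e_1=f_1=1$. Then one can use $\alpha'=\alpha=1/4$ and $\delta=1$, so that $q=1/2$ and $c=2$.
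\end{proof}

For $\epsilon>0$ we put $b_\epsilon(t)=\exp(V(t)+\kappa(t)/\epsilon)$.

\begin{lemma}[Weak type estimate]\label{lem:weak}
Assume that $V$ is finite. If $x\in M_n(\M)_+$ and $x_\rf\leq1$, then
\begin{align*}
\tr(P_tx-b_\epsilon(t))_+\leq\epsilon n.
\end{align*}
\end{lemma}
\begin{proof}
Let $b=b_\epsilon(t)$ and $y=(P_tx)1_{(b,\infty)}(P_tx)$. Then $\Ent(y)\geq(\tr y)\log b$. Since $y_\rf\leq1$, we also have $\Ent(P_ty)\leq H(P_ty)\leq V(t)\tr y$. Lemma \ref{lem:dominated} now gives $(\log b-V(t))\tr y\leq\kappa(t)n$, that is, $\tr y\leq\epsilon n$. Finally, $(P_tx-b)_+\leq y$.
\end{proof}

\section{Heat kernel bounds}\label{sec:heat}

In this section we turn the bound on the entropy into a bound in operator norm. In this section and the next, $C$ denotes constants that depend only on $N$ and on an upper bound for $K_-t$, where $t$ is the largest time in the statement.

\begin{definition}
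Let $h(t)\in[1,\infty]$ be the least constant $h$ such that $h\tau(\cdot)1-P_t$ is completely positive. Equivalently, $P_tx\leq h\,(1\otimes x_\rf)$ for all $n\in\IN$ and $x\in M_n(\M)_+$.
\end{definition}

If $\M$ is commutative, $h(t)$ is the essential supremum of the heat kernel. In general $h$ is decreasing, and $V(t)\leq\log h(t)$ by operator monotonicity of the logarithm. Our aim is the reverse inequality. We begin with the case $n=1$.

\begin{lemma}\label{lem:scalar}
If $V$ is finite, then $P_tx\leq Ce^{V(t)}\tau(x)$ for $x\in\M_+$. Consequently $\norm{P_ta}^2\leq Ce^{V(t)}\norm a_2^2$ for $a\in L^2(\M,\tau)$.
\end{lemma}
\begin{proof}
Let $\epsilon=2^{-N/2-1}$, $t_k=2^{-k}t$ and $r_0=x$. By Lemma \ref{lem:weak} and homogeneity there are $r_k\in\M_+$ with
\begin{align*}
P_{t_k}r_{k-1}\leq b_\epsilon(t_k)\tau(r_{k-1})+r_k,\qquad\tau(r_k)\leq\epsilon\tau(r_{k-1}).
\end{align*}
Since $t=t_1+\dots+t_m+t_m$, it follows that
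\begin{align*}
P_tx\leq\tau(x)\sum_{k=1}^m\epsilon^{k-1}b_\epsilon(t_k)+P_{t_m}r_m.
\end{align*}
The last term tends to $0$ in $L^1$, and $b_\epsilon(t_k)\leq C2^{kN/2}e^{V(t)}$ by \eqref{eq:V}. This proves the first claim. The second follows from the Kadison--Schwarz inequality $\abs{P_ta}^2\leq P_t\abs a^2$ and the density of $\M$ in $L^2$.
\end{proof}

Let $\V_\lambda$ be the spectral subspace of $\L$ for the interval $[0,\lambda]$, and let $\nu(\lambda)=\dim\V_\lambda$. The matrix units of $M_n(\IC)$ are denoted by $E_{jk}$.

\begin{lemma}\label{lem:count}
If $V$ is finite, then $\V_{1/t}\subset\M$ and $\nu(1/t)\leq Ce^{V(t)}$.
\end{lemma}
\begin{proof}
The inclusion follows from Lemma \ref{lem:scalar}, because $P_t$ maps $\V_{1/t}$ onto itself. Let $e_1,\dots,e_m\in\V_{1/t}$ be orthonormal. Put $\psi=\sum_ke_k\otimes E_{k1}$, $x=\psi\psi^\ast$ and $\phi=P_t\psi$. Then $x_\rf=1$ and $\tr(\phi\phi^\ast)\geq e^{-2}m$, and $\phi\phi^\ast\leq P_tx$ by the Kadison--Schwarz inequality.

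The support projection $p$ of $\phi\phi^\ast$ is equivalent to that of $\phi^\ast\phi\in\M\otimes E_{11}$, so $\tr p\leq1$. Lemma \ref{lem:weak} gives
\begin{align*}
e^{-2}m\leq\tr(pP_tx)\leq b_\epsilon(t)+\epsilon m.
\end{align*}
It suffices to take $\epsilon=e^{-2}/2$.
\end{proof}

If $V$ is finite, $\L$ thus has eigenvalues $0=\lambda_0\leq\lambda_1\leq\dots$ with an orthonormal basis of bounded self-adjoint eigenvectors $e_k$, where $e_0=1$. For self-adjoint $e\in\M$ the maps
\begin{align}\label{eq:rankone}
\norm e^2\tau(\cdot)1\pm\tau(e\,\cdot)e
\end{align}
are completely positive. Indeed, each is half the sum of two maps $\tau(u\,\cdot)v$ with $u,v\in\{\norm e+e,\norm e-e\}$. By \eqref{eq:V} and the last two lemmas, $\norm{e_k}^2=O((1+\lambda_k)^{N/2})$ and $\nu(\lambda)=O((1+\lambda)^{N/2})$. Therefore
\begin{align}\label{eq:apriori}
h(t)\leq\sum_ke^{-t\lambda_k}\norm{e_k}^2<\infty,\qquad h(t)=O(t^{-N})\quad\text{as }t\to0.
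\end{align}

This exponent is twice too large. To improve it we want to use Lemma \ref{lem:weak} again, and for this we must pass from a general marginal $x_\rf$ to a projection. We do so with a level set argument in the spirit of \cite{Con76}.

\begin{lemma}\label{lem:flat}
If $V$ is finite, then for all $t,\epsilon>0$
\begin{align*}
\frac{h(2t)^2}{8h(t)}\leq b_\epsilon(t)+\epsilon h(t).
\end{align*}
\end{lemma}
\begin{proof}
There are $n\in\IN$ and $x,y\in M_n(\M)_+$ with invertible $x_\rf$, $y_\rf$ such that
\begin{align*}
\tr(yP_{2t}x)\geq\tfrac12h(2t)\Tr(y_\rf x_\rf).
\end{align*}
Both sides are unchanged if $(x,y)$ is replaced by $(gxg^\ast,(g^\ast)^{-1}yg^{-1})$ with an invertible $g\in M_n(\IC)$. After such a change and a rescaling we have $x_\rf=y_\rf=S^{1/2}$, where $S=\operatorname{diag}(s_1,\dots,s_n)$ and $\sum_is_i=1$. By the Cauchy--Schwarz inequality, and after exchanging $x$ and $y$ if necessary, $\norm{P_tx}_2^2\geq h(2t)/2$.

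Let $z=P_t(S^{-1/4}xS^{-1/4})$, so that $z_\rf=1$ and $0\leq z\leq h(t)$. The numbers $w_{ij}=\norm{z_{ij}}_2^2$ are symmetric in $i,j$ and satisfy
\begin{align*}
\sum_jw_{ij}=((z^2)_\rf)_{ii}\leq h(t),\qquad\sum_{i,j}\sqrt{s_is_j}\,w_{ij}=\norm{P_tx}_2^2\geq\frac{h(2t)}2.
\end{align*}
The first relation gives $\sum_{i,j}\max\{s_i,s_j\}w_{ij}\leq2h(t)$. With $J_u=\{i\mid s_i>u\}$, the Cauchy--Schwarz inequality then yields
\begin{align*}
\int_0^\infty\sum_{i,j\in J_u}w_{ij}\,du=\sum_{i,j}\min\{s_i,s_j\}w_{ij}\geq\frac{h(2t)^2}{8h(t)}.
\end{align*}
As $\int_0^\infty\abs{J_u}\,du=1$, there is a nonempty set $J$ for which the submatrix $z_J=(z_{ij})_{i,j\in J}$ satisfies $\tr(z_J^2)\geq\abs J\,h(2t)^2/(8h(t))$.

On the other hand, $z_J$ is the image under $P_t$ of a positive matrix with marginal $1$, and $z_J^2\leq b_\epsilon(t)z_J+h(t)(z_J-b_\epsilon(t))_+$. Lemma \ref{lem:weak} gives $\tr(z_J^2)\leq\abs J(b_\epsilon(t)+\epsilon h(t))$.
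\end{proof}

\begin{theorem}[Spectral dichotomy and heat kernel bound]\label{thm:heat}
If $\E$ satisfies $\CGE(K,N)$, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $\inf\sigma_{\mathrm{ess}}(\L)>NK_-/4$,
\item $\L$ has compact resolvent,
\item $V(t)<\infty$ for one, or all, $t>0$,
\item $h(t)<\infty$ for one, or all, $t>0$.
\end{enumerate}
In this case
\begin{align*}
e^{V(t)}\leq h(t)\leq Ce^{V(t)}\quad\text{and}\quad h(s)\leq C\left(\frac ts\right)^{N/2}h(t)\qquad(0<s\leq t).
\end{align*}
If $K\geq0$ and $\E$ has spectral gap $\gamma$, then $h(t)\leq C\max\{1,(\gamma t)^{-N/2}\}$ for all $t>0$.
\end{theorem}
\begin{proof}
The implication (i)$\implies$(iii) is Proposition \ref{prop:finite}, (iii)$\implies$(ii) is Lemma \ref{lem:count}, and (ii)$\implies$(i) is trivial. The equivalence of (iii) and (iv) follows from \eqref{eq:apriori} and $V\leq\log h$.

We prove $h(t)\leq Ce^{V(t)}$ by extrapolation, as in \cite{Cou90}. Let $\ell=2^{N+1}$ and $t_j=2^{-j}t$. By \eqref{eq:apriori} there is a least $j\geq0$ with $h(t_{j+1})\leq\ell h(t_j)$. Lemma \ref{lem:flat} at time $t_{j+1}$ with $\epsilon=1/(16\ell^2)$ gives $h(t_j)\leq16\ell\,b_\epsilon(t_{j+1})$. By minimality of $j$ and \eqref{eq:V},
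\begin{align*}
h(t)\leq\ell^{-j}h(t_j)\leq C\ell^{-j}2^{jN/2}e^{V(t)}\leq Ce^{V(t)}.
\end{align*}
The remaining estimates now follow from \eqref{eq:V} and Proposition \ref{prop:finite}.
\end{proof}

\begin{definition}
A form satisfying $\CGE(K,N)$ is \emph{of compact type} if the equivalent assertions of Theorem \ref{thm:heat} hold.
\end{definition}

By Remark \ref{rem:gap}, every ergodic form with $K>0$ is of compact type.

\begin{remark}
The threshold in (i) is close to the classical one. On a complete noncompact $N$-manifold with $\mathrm{Ric}\geq K$, the essential spectrum meets $[0,(N-1)K_-/4]$ by \cite{Don81}, and hyperbolic cusps show that this cannot be improved.
\end{remark}

\section{The Bishop--Gromov inequality}\label{sec:BG}

On a manifold with nonnegative Ricci curvature, $\nu(\lambda)$ is comparable to the number of balls of radius $\lambda^{-1/2}$ needed to cover the space. In this section we prove the corresponding doubling property. It compares two arbitrary scales and involves no bound on the size of the space.

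Assume that $\E$ is of compact type and let $Z(t)=\sum_ke^{-t\lambda_k}$. For a density $\rho\in M_n(\M)$ let $\rho_\M=(\id\otimes\Tr)(\rho)$. The \emph{mutual information}
\begin{align*}
\MI(\rho)=\Ent(\rho)-\Ent(\rho_\M)-\Tr(\rho_\rf\log\rho_\rf)
\end{align*}
is the relative entropy of $\rho$ with respect to $\rho_\M\otimes\rho_\rf$. It therefore decreases when a trace-preserving completely positive map is applied to the matrix factor. We write $S(p)$ for the Shannon entropy of a probability vector $p$.

The inequality $\MI(\rho)\leq S(p)$ in the next proof is the bound of the mutual information by the reflected entropy, due to Dutta and Faulkner \cite{DF21}.

\begin{lemma}\label{lem:MI}
\begin{enumerate}[(a)]
\item Let $a_1,\dots,a_m\in\M$ be self-adjoint and orthonormal, and let $p$ be a probability vector. Then $\psi=\sum_k\sqrt{p_k}\,a_k\otimes E_{k1}$ satisfies $\MI(\psi\psi^\ast)=S(p)$.
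\item If $\rho\in M_n(\M)$ is a density and $t>0$, then $\MI(\rho)\leq\log Z(t)+t\E(\rho^{1/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $(\psi\psi^\ast)_\rf=\operatorname{diag}(p)$ and $\psi^\ast\psi=(\psi\psi^\ast)_\M\otimes E_{11}$. Since $\Ent(\psi\psi^\ast)=\Ent(\psi^\ast\psi)$, the first two terms of $\MI(\psi\psi^\ast)$ cancel.

(b) We may assume $\E(\rho^{1/2})<\infty$. The Schmidt decomposition in the real Hilbert spaces of self-adjoint elements gives $\rho^{1/2}=\sum_k\sqrt{p_k}\,a_k\otimes c_k$ with all $p_k>0$. Here $(a_k)$ and $(c_k)$ are finite orthonormal families of self-adjoint elements of $\C$ and $M_n(\IC)$. The map $E_{jk}\mapsto c_jc_k$ is completely positive and trace-preserving, and it sends the density $\psi\psi^\ast$ from (a) to $\rho$. Hence
\begin{align*}
\MI(\rho)\leq S(p)\leq\log\sum_ke^{-t\E(a_k)}+t\sum_kp_k\E(a_k),
\end{align*}
where the second step is the Gibbs variational inequality. The last sum equals $\E(\rho^{1/2})$. By Jensen's inequality, $\sum_ke^{-t\E(a_k)}\leq\sum_k\langle a_k,P_ta_k\rangle\leq Z(t)$.
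\end{proof}

\begin{theorem}[Bishop--Gromov inequality]\label{thm:BG}
If $\E$ satisfies $\CGE(K,N)$ and is of compact type, then
\begin{align*}
Z(s)\leq C\left(\frac ts\right)^{N/2}Z(t)\qquad(0<s\leq t).
\end{align*}
Moreover, there is a constant $C_N$ depending only on $N$ such that
\begin{align*}
\nu(\mu)\leq C_N\left(\frac\mu\lambda\right)^{N/2}\nu(\lambda)\qquad(\mu\geq\lambda>C_NK_-).
\end{align*}
\end{theorem}
\begin{proof}
Let $m=\nu(1/s)$ and $\psi=m^{-1/2}\sum_{k=0}^{m-1}e_k\otimes E_{k+1,1}$. Put $y=(P_s\psi)(P_s\psi)^\ast$ and $\rho=y/\tr y$. Then $y\leq P_s(\psi\psi^\ast)$, $\tr(\psi\psi^\ast)=1$ and $\tr y\geq e^{-2}$. The density $\rho$ has the form in Lemma \ref{lem:MI}(a) with all $p_k\leq e^2/m$, so $\MI(\rho)\geq\log m-2$.

We use Lemma \ref{lem:dominated} on the time interval $[0,s]$ and Lemma \ref{lem:LY} on $[s,t]$. This gives
\begin{align*}
\Ent(\rho)-\Ent(P_t\rho)\leq e^2\kappa(s)+\frac N2\log\frac ts+NK_-t.
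\end{align*}
Along the semigroup $\rho_\rf$ is constant and $\Ent(\rho_\M)$ decreases. The same bound therefore holds for $\MI(\rho)-\MI(P_t\rho)$. On the other hand, Lemmas \ref{lem:MI}(b) and \ref{lem:LY} give $\MI(P_t\rho)\leq\log Z(t)+N/8+NK_-t/4$. Altogether,
\begin{align}\label{eq:nuZ}
\nu(1/s)\leq C\left(\frac ts\right)^{N/2}Z(t)\qquad(0<s\leq t).
\end{align}
The first claim follows because $Z(s)\leq\sum_{j\geq0}e^{-j}\nu((j+1)/s)$.

Now let $K_-t\leq1$. By the first claim there is $\ell\geq1$, depending only on $N$, such that
\begin{align*}
Z(t)\leq\nu(\ell/t)+e^{-\ell/2}Z(t/2)\leq\nu(\ell/t)+\tfrac12Z(t).
\end{align*}
Hence $Z(t)\leq2\nu(\ell/t)$. If $\mu\geq\lambda>\ell K_-$, we insert this into \eqref{eq:nuZ} with $t=\ell/\lambda$ and $s=1/\mu$.
\end{proof}

Flat tori show that the exponent $N/2$ in Theorems \ref{thm:heat} and \ref{thm:BG} is optimal. Letting $\lambda$ increase to the spectral gap, we obtain the following.

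\begin{corollary}\label{cor:weyl}
If $\E$ satisfies $\CGE(0,N)$ and has spectral gap $\gamma$, then
\begin{align*}
\nu(\mu)\leq C_N(\mu/\gamma)^{N/2}\qquad(\mu\geq\gamma).
\end{align*}
In particular, $\lambda_1$ has multiplicity at most $C_N$. If $\L$ is bounded and nonzero, then $\dim\M\leq C_N(\norm\L/\gamma)^{N/2}$.
\end{corollary}

\begin{remark}\label{rem:commutative}
The gradient estimate on $M_n(\M)$ entered the proofs only through Lemma \ref{lem:LY}. If $\M$ is commutative, that lemma already follows from $\GE(K,N)$. Indeed, every $x\in M_n(\M)_+$ is then a norm limit of finite sums $\sum_if_i\otimes c_i$ with invertible $f_i\in\M_+$ and $c_i\in M_n(\IC)_+$. For such a sum, convexity and homogeneity bound the Fisher information at time $t$ by $\sum_i\I(P_tf_i)\Tr c_i$. Thus Theorems \ref{thm:heat} and \ref{thm:BG} hold for classical Dirichlet forms, local or not, under the scalar condition $\GE(K,N)$.
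\end{remark}

\section{The Lipschitz algebra and hyperfiniteness}\label{sec:amen}

In this section we draw consequences for the algebra $\M$ and for its metric structure. We continue to assume that $\E$ is of compact type.

\begin{lemma}\label{lem:lip}
Let $t>0$.
\begin{enumerate}[(a)]
\item If $a\in\A_\theta$, then $\norm{P_ta}_\theta\leq e^{-Kt}\norm a_\theta$ and
\begin{align*}
\norm{P_ta-a}\leq2\left(\sqrt{2Nt}+t\sqrt{NK_-}\right)\norm a_\theta.
\end{align*}
\item If $a\in D(\E)$, then $\norm{P_ta}^2\leq h(t)\norm a_2^2$ and $\norm{P_ta}_\theta^2\leq e^{-2Kt}h(t)\E(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first estimate in (a) is contained in \eqref{eq:GE}. For self-adjoint $a$ and a density $\rho$ we have $\tau(\rho(a-P_ta))=\int_0^t\E(a,P_s\rho)\,ds$. By \eqref{eq:dim}, this gives the second estimate without the factor $2$. The general case follows by taking real and imaginary parts.

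In (b), the first estimate is the Kadison--Schwarz inequality. The second follows from \eqref{eq:GE}, because $P_t\rho\leq h(t)$ for every density $\rho$.
\end{proof}

In particular, $P_t$ maps $L^2(\M,\tau)$ into $\A_\theta$.

\begin{theorem}\label{thm:nuclear}
If $\E$ satisfies $\CGE(K,N)$ and is of compact type, then the norm closure $A$ of $\A_\theta$ is a separable, nuclear and $\sigma$-weakly dense $C^\ast$-subalgebra of $\M$. The von Neumann algebra $\M$ is hyperfinite.
\end{theorem}
\begin{proof}
The algebra $A$ contains all $e_k$, so it is $\sigma$-weakly dense. Let $\delta_m=\sum_{k>m}e^{-t\lambda_k}\norm{e_k}^2$, which tends to $0$ by \eqref{eq:apriori}. Consider the finite rank maps
\begin{align*}
\Phi_m=\sum_{k\leq m}e^{-t\lambda_k}\tau(e_k\,\cdot)e_k+\delta_m\tau(\cdot)1
\end{align*}
on $A$. By \eqref{eq:rankone}, $\Phi_m-P_t$ is completely positive, hence so is $\Phi_m$. Moreover, $\norm{\Phi_m-P_t}\leq2\delta_m$.

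By Lemma \ref{lem:lip}(a), $P_t\to\id$ pointwise in norm on $A$ as $t\to0$. Thus the $e_k$ span a dense subspace of $A$, and the identity of $A$ is a pointwise norm limit of completely positive contractions of finite rank. Hence $A$ is nuclear by the theorem of Choi--Effros and Kirchberg, and $\M=A''$ is injective (see \cite{BO08}). It is hyperfinite by Connes' theorem \cite{Con76}.
\end{proof}

Combined with the noncommutative torus from Example \ref{ex:actions}, this characterizes the hyperfinite factor by curvature.

\begin{corollary}
A $\mathrm{II}_1$ factor carries a quantum Dirichlet form with a spectral gap that satisfies $\CGE(0,N)$ for some $N<\infty$ if and only if it is the separable hyperfinite $\mathrm{II}_1$ factor.
\end{corollary}

In contrast, the free group factors carry ergodic semigroups with compact resolvent that satisfy $\CGE(1,\infty)$ \cite{WZ21}. For group algebras we obtain more than amenability.

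\begin{corollary}
Let $G$ be a finitely generated group, and let $\psi\colon G\to[0,\infty)$ be a proper conditionally negative definite function that vanishes at the identity. Suppose that the semigroup $P_tu_g=e^{-t\psi(g)}u_g$ on the group von Neumann algebra satisfies $\CGE(K,N)$. Then $G$ has polynomial growth of degree at most $N$ and is virtually nilpotent.
\end{corollary}
\begin{proof}
As $\sqrt\psi$ is subadditive, the word ball of radius $r$ has at most $\nu(cr^2)$ elements for some $c>0$. This is $O(r^N)$ by Theorem \ref{thm:BG}. Now apply Gromov's theorem \cite{Gro81}.
\end{proof}

We turn to the metric structure. Recall that $(\A_\theta,\norm\cdot_\theta)$ is a \emph{compact quantum metric space} if $\norm\cdot_\theta$ vanishes only on scalars and the distance
\begin{align*}
\sup\{\abs{\phi(a)-\phi'(a)}\colon a=a^\ast,\ \norm a_\theta\leq1\}
\end{align*}
between states $\phi$ and $\phi'$ induces the weak$^\ast$ topology. By \cite{Rie98} it suffices that the self-adjoint $a$ with $\norm a_\theta\leq1$ and $\tau(a)=0$ form a totally bounded set in norm.

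\begin{proposition}\label{prop:approx}
Assume that $\E$ has spectral gap $\gamma$ and $h(1)\leq h_0$. There are numbers $D$ and $\lambda(\epsilon)$, $\epsilon>0$, depending only on $K,N,\gamma,h_0$ (and $\epsilon$), with the following property. If $a\in\A_\theta$ is self-adjoint and $\norm a_\theta\leq1$, then $\norm{a-\tau(a)}\leq D$, and there is a self-adjoint $x\in\V_{\lambda(\epsilon)}$ with
\begin{align*}
\norm x_\theta\leq1,\qquad\norm{a-x}\leq\epsilon.
\end{align*}
In particular, $(\A_\theta,\norm\cdot_\theta)$ is a compact quantum metric space.
\end{proposition}
\begin{proof}
We may assume $\tau(a)=0$, so that $\gamma\norm a_2^2\leq\E(a)\leq1$. Lemma \ref{lem:lip} bounds $\norm{a-P_1a}$ and $\norm{P_1a}$, which gives $D$.

Let $\Pi$ be the projection onto $\V_\lambda$, and let $b=(1-\Pi)P_{2t}a$. Lemma \ref{lem:lip}(b), applied to $(1-\Pi)P_ta$, gives
\begin{align*}
\norm b^2\leq\gamma^{-1}h(t)e^{-2t\lambda},\qquad\norm b_\theta^2\leq e^{-2Kt}h(t)e^{-2t\lambda}.
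\end{align*}
By Theorem \ref{thm:heat}, $h(t)$ is bounded in terms of $t$, $K$, $N$ and $h_0$. Let $x_0=P_{2t}a-b\in\V_\lambda$. If we first take $t$ small and then $\lambda$ large, Lemma \ref{lem:lip}(a) makes $\norm{a-x_0}$ and $(\norm{x_0}_\theta-1)_+$ as small as we like. Then $x=x_0/\max\{1,\norm{x_0}_\theta\}$ has the required properties.
\end{proof}

\section{Compactness}\label{sec:compact}

In this last section we show that the curvature-dimension condition defines compact classes of noncommutative spaces. The main task is to pass to the limit in the nonlinear expression $\norm{\partial a}_\rho$.

\begin{definition}
Let $\X(K,N,\gamma,h_0)$ be the class of all triples $(\M,\tau,\E)$ as in Section \ref{sec:GE} that satisfy $\CGE(K,N)$, have spectral gap $\gamma$ and satisfy $h(1)\leq h_0$.
\end{definition}

If $K\geq0$, the last condition holds automatically for a suitable $h_0=h_0(N,\gamma)$, by Theorem \ref{thm:heat}. If $K>0$, the gap condition can be replaced by ergodicity. For connected closed manifolds, suitable $\gamma$ and $h_0$ are provided by a diameter bound \cite{LY86}.

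We recall Rieffel's distance \cite[Sections 4 and 5]{Rie04}. Let $A'$ and $A$ be the self-adjoint parts of two compact quantum metric spaces, with seminorms $\norm\cdot_\theta$. A \emph{bridge} is a norm-continuous seminorm $Q$ on $A'\oplus A$ with $Q(1,1)=0\neq Q(1,0)$ and the following property: for every $a\in A$ with $\norm a_\theta\leq1$ there is $b\in A'$ with $\norm b_\theta\leq1$ and $Q(b,a)\leq1$, and vice versa. A bridge defines a distance between a state $\phi'$ of $A'$ and a state $\phi$ of $A$, namely
\begin{align}\label{eq:bridge}
\sup\{\abs{\phi'(b)-\phi(a)}\colon\norm b_\theta,\norm a_\theta,Q(b,a)\leq1\}.
\end{align}
The quantum Gromov--Hausdorff distance is at most the resulting Hausdorff distance between the two state spaces.

In the next statement we put $\lambda_k=\infty$ for $k\geq\dim\M$.

\begin{theorem}[Compactness]\label{thm:compact}
Every sequence $(\M_j,\tau_j,\E_j)$ in $\X(K,N,\gamma,h_0)$ has a subsequence that converges to some $(\M,\tau,\E)\in\X(K,N,\gamma,h_0)$ in the following sense.
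\begin{enumerate}[(a)]
\item The eigenvalues converge: $\lambda_k^j\to\lambda_k$ for every $k$.
\item There are self-adjoint orthonormal eigenbases such that
\begin{align*}
\tau_j(e_{k_1}^j\cdots e_{k_r}^j)\to\tau(e_{k_1}\cdots e_{k_r})
\end{align*}
whenever $\lambda_{k_1},\dots,\lambda_{k_r}<\infty$.
\item The Lipschitz algebras converge in the quantum Gromov--Hausdorff distance.
\end{enumerate}
\end{theorem}

The proof uses a formula that recovers the bimodule from the form. Let $B(u,v)=\E(u^\ast,v)$, which is symmetric and bilinear.

\begin{lemma}\label{lem:four}
For every quantum Dirichlet form and all $a,b,x,y\in\C$,
\begin{align*}
2\langle\partial(b^\ast),x(\partial a)y\rangle_\H=B(bx,ay)+B(xa,yb)-B(bxa,y)-B(x,ayb).
\end{align*}
In particular,
\begin{align}\label{eq:three}
2\langle\partial(b^\ast),x\partial a\rangle_\H=B(bx,a)+B(xa,b)-B(x,ab).
\end{align}
\end{lemma}
\begin{proof}
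The pairing $(\xi,\eta)=\langle J\xi,\eta\rangle_\H$ is symmetric and satisfies $(x\xi y,\eta)=(\xi,y\eta x)$ and $(\partial u,\partial v)=B(u,v)$. Expand the right side of the first formula by the Leibniz rule. All terms containing $\partial x$ or $\partial y$ cancel, and $(\partial b,x(\partial a)y)+(\partial a,y(\partial b)x)$ remains. These two terms are equal. For \eqref{eq:three} take $y=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Fix a free ultrafilter on $\IN$. Limits in $j$ are taken along this ultrafilter, and ``almost all $j$'' refers to it. Since (a)--(c) concern countably many numerical sequences, a diagonal argument gives a subsequence at the end. By Theorem \ref{thm:heat} and Lemma \ref{lem:count}, the functions $h_j(t)$ and $\nu_j(\lambda)$ are bounded independently of $j$. We write $P_t$ for all the semigroups.

\emph{Step 1: The limit space.} Let $(\tilde\M,\tau)$ be the tracial ultraproduct of the $(\M_j,\tau_j)$, on which $P_t$ acts entrywise. Let $\M$ be the set of all $a\in\tilde\M$ with $\norm{P_ta-a}_2\to0$ as $t\to0$. Equivalently, $q_t(a)=\tau(a^\ast(a-P_ta))\to0$. The form $q_t$ on $\M_j$ is a Dirichlet form, and hence
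\begin{align*}
q_t(ab)^{1/2}\leq\norm a\,q_t(b)^{1/2}+q_t(a)^{1/2}\norm b.
\end{align*}
So $\M$ is a $\ast$-algebra. Its unit ball is $L^2$-closed, so it is a von Neumann algebra. It contains $P_t(\tilde\M)$ for $t>0$, because $P_{t+s}-P_t$ has norm at most $s/t$ on $L^2$. Thus $(P_t)$ is a symmetric quantum Markov semigroup on $\M$, and we let $\E$ be its form. Positive elements have positive lifts, so $h(1)\leq h_0$.

Let $\lambda_k=\lim_j\lambda_k^j$. If $\lambda_k<\infty$, the sequence $(e_k^j)_j$ is bounded by Lemma \ref{lem:lip}(b), and it defines an eigenvector $e_k\in\M$. The uniform bound on $\nu_j$ gives $\lambda_k\to\infty$, and therefore $P_ta=\sum_ke^{-t\lambda_k}\tau(e_ka)e_k$ in $L^2$ for $a\in\M$. Hence the $e_k$ form an orthonormal basis of $L^2(\M,\tau)$. This proves (a) and (b), and it shows that $\E$ has spectral gap $\gamma$.

\emph{Step 2: Convergence of the differential calculus.} Call a bounded sequence $(u_j)$ \emph{regular} if $\sup_j\norm{u_j}_\theta<\infty$ and there is a constant $c$ with $\abs{B_j(w,u_j)}\leq c\norm w$ for all $j$ and all $w\in\C_j$. By \eqref{eq:leibniz} and \eqref{eq:three}, the regular sequences form a $\ast$-algebra. By Lemma \ref{lem:lip}(b) and the spectral theorem, $(P_tb_j)$ is regular for every bounded sequence $(b_j)$ and every $t>0$.

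Let $(u_j)$ and $(v_j)$ be regular, with images $u,v\in\tilde\M$. Since $q_t(u)/t\leq\sup_j\E_j(u_j)$, we have $u\in\C$, and likewise $v\in\C$. By Lemma \ref{lem:lip}(a),
\begin{align*}
\abs{B_j(u_j,v_j)-B_j(P_tu_j,v_j)}\leq c\norm{u_j-P_tu_j}=O(\sqrt t)
\end{align*}
uniformly in $j$. For fixed $t>0$ we have $B_j(P_tu_j,v_j)\to B(P_tu,v)$. Indeed, $(P_t-P_{t+s})/s$ converges to $\L_jP_t$ in the operator norm of $L^2$ as $s\to0$, uniformly in $j$. Letting $t\to0$ we obtain
\begin{align}\label{eq:convB}
B_j(u_j,v_j)\to B(u,v).
\end{align}

Now let $a_j,\rho_j\in M_n(\M_j)$ have regular entries, with $\rho_j\geq0$. By Lemma \ref{lem:four} and \eqref{eq:convB}, the moments $\langle\partial a_j,\rho_j^p(\partial a_j)\rho_j^q\rangle$ converge to $\langle\partial a,\rho^p(\partial a)\rho^q\rangle$ for all integers $p,q\geq0$. Approximating $\theta$ uniformly by polynomials on a fixed square gives
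\begin{align}\label{eq:convrho}
\norm{\partial a_j}_{\rho_j}\to\norm{\partial a}_\rho.
\end{align}

\emph{Step 3: The limit belongs to the class.} We first prove energy dominance. Let $x\in\M_j$ with $0\leq x\leq1$ and $m=\tau_j(x)>0$, and let $\rho=1+x/m$. Since $\theta(1+s,1)=s/\log(1+s)$,
\begin{align*}
\theta(L(\rho),R(\rho))\geq\theta(L(\rho),1)\geq\frac{L(x)}{m\log(1+1/m)}.
\end{align*}
Hence $\langle\partial a_j,x\partial a_j\rangle\leq2\norm{a_j}_\theta^2\,m\log(1+1/m)$ for every Lipschitz element $a_j$.

Let $a\in P_\epsilon(\M)$ for some $\epsilon>0$, and let $x\in\C$ with $0\leq x\leq1$ and $x\neq0$. By Step 2,
\begin{align*}
\langle\partial a,(P_\delta x)\partial a\rangle_\H\leq c_a\,\tau(x)\log(1+1/\tau(x))\qquad(\delta>0).
\end{align*}
Because $a\in D(\L)$, formula \eqref{eq:three} allows us to let $\delta\to0$. The positive functional $x\mapsto\langle\partial a,x\partial a\rangle_\H$ is therefore $L^2$-continuous on the unit ball of $\C$. By Kaplansky's density theorem it extends normally to $\M$. For general $a\in\C$ the corresponding functional is a norm limit of such functionals, since $P_\epsilon a\to a$ in form norm. Thus $\tau$ is energy dominant.

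Let $a\in M_n(\M)$ and let $\rho\in M_n(\M)$ be a density. Choose bounded lifts, with densities $\rho_j$. By \eqref{eq:convB} and \eqref{eq:convrho}, the inequality \eqref{eq:GE} for $(P_\epsilon a_j,P_\delta\rho_j)$ passes to $(P_\epsilon a,P_\delta\rho)$. As $\delta\to0$ we have $P_\delta\rho\to\rho$ boundedly and strongly. Since $L$ and $R$ are normal, \eqref{eq:GE} follows for $(P_\epsilon a,\rho)$. Elements of the form $P_\epsilon a$ are dense in the form domain, so $\E$ satisfies $\CGE(K,N)$.

\emph{Step 4: Convergence of the norms.} For a finite sum $a=\sum_k\alpha_ke_k$ let $a^j=\sum_k\alpha_ke_k^j$. Up to changes on a negligible set of indices this is a regular sequence. We claim that
\begin{align}\label{eq:norms}
\norm{a^j}\to\norm a,\qquad\norm{a^j}_\theta\to\norm a_\theta.
\end{align}
The inequality $\lim_j\norm{a^j}\geq\norm a$ holds in every ultraproduct. The inequality $\lim_j\norm{a^j}_\theta\geq\norm a_\theta$ follows from \eqref{eq:convrho}, since densities of the form $P_\delta\rho$ suffice to compute $\norm a_\theta$.

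For the converse inequalities let $b=e^{t\L}a$, which is again a finite sum. Then $a^j-P_tb^j\to0$ both in $\norm\cdot$ and in $\norm\cdot_\theta$. Choose a lift $(b_j)$ of $b$ with $\norm{b_j}\leq\norm b$. As $\norm{b^j-b_j}_2\to0$, Lemma \ref{lem:lip}(b) gives $\lim_j\norm{a^j}=\lim_j\norm{P_tb_j}\leq\norm b$.

Next let $\rho_j\in\M_j$ be arbitrary densities. The sequence $(P_{t/2}\rho_j)$ is bounded by $\sup_jh_j(t/2)$, so $(P_t\rho_j)$ is regular. By \eqref{eq:GE} and \eqref{eq:convrho},
\begin{align*}
\lim_j\norm{\partial P_tb^j}_{\rho_j}\leq e^{-Kt}\lim_j\norm{\partial b^j}_{P_t\rho_j}\leq e^{-Kt}\norm b_\theta.
\end{align*}
Hence $\lim_j\norm{a^j}_\theta\leq e^{-Kt}\norm b_\theta$. As $t\to0$, $b$ tends to $a$ within a finite-dimensional space, and \eqref{eq:norms} follows.

\emph{Step 5: Quantum Gromov--Hausdorff convergence.} In this step all elements are self-adjoint. Let $\epsilon>0$ and choose $\lambda\geq\lambda(\epsilon)$ different from all $\lambda_k$, with $\lambda(\epsilon)$ and $D$ as in Proposition \ref{prop:approx}. For almost all $j$, the map $x\mapsto x^j$ is a unital trace-preserving bijection from $\V_\lambda$ onto $\V_\lambda^j$. By \eqref{eq:norms} and finite dimensionality, it distorts $\norm\cdot$ and $\norm\cdot_\theta$ by a factor of at most $1+\epsilon$, again for almost all $j$. Put $\delta=(D+1)\epsilon$ and
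\begin{align*}
Q(b,a)=\delta^{-1}\min_{x\in\V_\lambda}\left(\norm{b-x^j}+\norm{x-a}\right).
\end{align*}
This is a bridge. Indeed, given $a$ with $\norm a_\theta\leq1$, take $x$ from Proposition \ref{prop:approx} and let $b=\tau(x)+(x^j-\tau(x))/(1+\epsilon)$. The other direction is symmetric.

Let $\phi'$ be a state on the Lipschitz algebra of $\M_j$. The functional $x\mapsto\phi'(x^j)$ on $\V_\lambda$ is unital and has norm at most $1+\epsilon$. By the Hahn--Banach theorem and the Jordan decomposition, it lies within $\epsilon$ of the restriction of a state $\phi$ of $A$. If $(b,a)$ is as in \eqref{eq:bridge} and $x$ attains the minimum, then
\begin{align*}
\abs{\phi'(b)-\phi(a)}\leq\norm{b-x^j}+\epsilon\norm{x-\tau(a)}+\norm{x-a}\leq\delta+\epsilon(D+\delta).
\end{align*}
The same argument applies with the two spaces exchanged. As $\epsilon$ was arbitrary, this proves (c).
\end{proof}

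We close by collecting the results in the case of nonnegative curvature, where they need no assumption other than a spectral gap.

\begin{theorem}
Let $N<\infty$ and $\gamma>0$. If $(\M,\tau,\E)$ satisfies $\CGE(0,N)$ and has spectral gap $\gamma$, then $\M$ is hyperfinite, $(\A_\theta,\norm\cdot_\theta)$ is a compact quantum metric space, and
\begin{align*}
h(t)\leq C_N\max\{1,(\gamma t)^{-N/2}\},\qquad\nu(2\lambda)\leq C_N\,\nu(\lambda)
\end{align*}
for all $t,\lambda>0$, with a constant $C_N$ depending only on $N$. The class of all such triples is compact in the sense of Theorem \ref{thm:compact}.
\end{theorem}

\begin{remark}
We have made no attempt to optimize the dependence of the constants on $N$. Our heat kernel bound is uniform over the space, and we do not obtain off-diagonal estimates. In particular, we do not know whether $\CGE(0,N)$ implies the parabolic Harnack inequality in the form that $CP_{2t}-P_t$ is completely positive for some constant $C$ depending only on $N$.
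\end{remark}

\end{document}
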